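\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{dummy}{dummy}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{construction}[dummy]{Construction}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\KU}{\mathrm{KU}}
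\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[\'Etale Descent without Finiteness Hypotheses]{\'Etale Descent without Finiteness Hypotheses: $K$-Theory of Large Fields and the Shape of the Affine Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two standing hypotheses of \'etale homotopy theory cannot be removed.

The first is the bound on cohomological dimension in Thomason's descent theorem and in its extension by Clausen and Mathew. We prove that $K(1)$-local, \'etale and Selmer $K$-theory all fail \'etale hyperdescent over any field carrying an infinite sequence of units whose initial symbols are nonzero modulo $p$ (and containing $\sqrt{-1}$ if $p=2$). The field $\bC(t_1,t_2,\dots)$ is an example. Over it, the sheafification, the hypersheafification and the Postnikov completion of $K$-theory are three different theories.

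The second is the truncatedness assumed in the nonabelian base change theorems of Chough and Haine--Holzschuh--Wolf. We prove that proper and prosmooth base change fail for a constant sheaf on $\bP^1$ whose homotopy groups are finite $p$-groups, and that the shape of the \'etale $\infty$-topos of $\bA^1_{\bC}$ is not contractible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection{Motivation}

An \'etale sheaf of spaces or spectra is usually studied through its homotopy sheaves. This works when the sheaf is truncated, or when it is a hypersheaf on a site of finite cohomological dimension. The main theorems of the subject accordingly come with hypotheses of one of these two kinds.

Thomason's theorem \cite{Thomason} is the basic example. In the form proved by Clausen and Mathew \cite{CM}, it says that $K(1)$-local $K$-theory and \'etale $K$-theory are hypersheaves on schemes of finite Krull dimension whose residue fields have bounded virtual cohomological dimension. Much of their work needs no such bound. For instance, $K(1)$-local $K$-theory is always an \'etale \emph{sheaf}, and \'etale $K$-theory commutes with all filtered colimits of rings. Since every field is the union of subfields to which Thomason's theorem applies, one is led to the following question.

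\begin{itemize}
\item[(A)] Do these theories satisfy \'etale hyperdescent over every field?
\end{itemize}

The base change theorems for sheaves of spaces \cite{Chough,HHW} raise a parallel question, since they are proved for truncated torsion sheaves only.

\begin{itemize}
\item[(B)] Do base change and homotopy invariance hold for untruncated sheaves whose homotopy groups are finite of invertible order?
\end{itemize}

To our knowledge neither question has been decided.

\subsubsection{What is proved here?}

We answer both in the negative. Fix a prime $p$, invertible in all fields under discussion. An \emph{infinite symbol} over a field $F$ is a sequence $a_1,a_2,\dots$ in $F^\times$ such that $\{a_1,\dots,a_n\}\neq 0$ in $K^M_n(F)/p$ for every $n$. We write $\cF^h$ for the hypercompletion of an \'etale sheaf $\cF$.

\begin{theorem}\label{thm:main1}
Let $F$ be a field which admits an infinite symbol, and assume $\sqrt{-1}\in F$ if $p=2$. Then the cofibers of the maps
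\[
(L_{K(1)}K/p)(F)\to (L_{K(1)}K/p)^h(F),\qquad (K^{\et}/p)(F)\to (K^{\et}/p)^h(F)
\]
have nonzero homotopy groups in arbitrarily large degrees. In particular, none of $L_{K(1)}K$, $K^{\et}$ and $K^{\Sel}$ is a hypersheaf on the \'etale site of $F$.
\end{theorem}

Here are some consequences, proved in subsection~\ref{subsec:conseq}.

\begin{enumerate}
\item Let $k$ be a field with $\vcd_p k<\infty$. Then $L_{K(1)}K$ is a hypersheaf over $k(t_i\mid i\in I)$ if and only if $I$ is finite. There is a similar criterion for henselian valued fields. For these two classes of fields, Thomason's hypothesis is therefore necessary as well as sufficient.
\item The hypersheafified \'etale $K$-theory of Jardine \cite{Jardine} does not commute with filtered colimits of fields.
\item Over $\bC(t_1,t_2,\dots)$, both comparison maps between the sheafification, the hypersheafification and the Postnikov completion of $K/p$ fail to be equivalences.
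\end{enumerate}

We do not obtain a criterion valid for all fields; Remark~\ref{rem:gap} describes the gap.

The reason for Theorem~\ref{thm:main1} is that a hypersheaf is closed under certain infinite sums. Up to powers of the Bott element, the series
\[
1+\{a_1\}+\{a_1,a_2\}+\{a_1,a_2,a_3\}+\cdots
\]
has a sum in any mod $p$ hypersheaf of $K$-modules, because each $a_i$ is locally zero. In $K$-theory itself, every element involves symbols of bounded length.

\subsubsection{The shape of the line}

For question (B) we use the space
\[
V=B\bZ/p\wedge B\bZ/p .
\]
It is simply connected and its homotopy groups are finite $p$-groups. Thus the theorems of \cite{Chough,HHW} apply to each of its Postnikov truncations.

\begin{theorem}\label{thm:main2}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item The space $\Gamma(\bA^1_k;V)$ has at least $|k|$ connected components. In particular, the \'etale shape of $\bA^1_k$ is not contractible, even when $k=\bC$.
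\item If $k'\supsetneq k$ is algebraically closed, then $\Gamma(\bP^1_k;V)\to\Gamma(\bP^1_{k'};V)$ is not surjective on $\pi_0$.
\end{enumerate}
\end{theorem}

The map in (2) is the base change map for the proper morphism $\bP^1_k\to\Spec k$ along the prosmooth morphism $\Spec k'\to\Spec k$. Hence both base change theorems fail for the constant sheaf $V$.

\subsubsection{The landscape of descent theorems}

We list the closest earlier results, together with the ideas that we borrow.

\begin{enumerate}
\item Thomason's theorem was extended by Rosenschon and {\O}stv{\ae}r \cite{RO} and by Clausen and Mathew \cite{CM}. Both assume a bound on virtual cohomological dimension. \v{C}ech descent without a bound is due to Clausen, Mathew, Naumann and Noel \cite{CMNN}.
\item Sheaves which are not hypersheaves already exist on the site of finite $\bZ_p$-sets; see Wieland's example in \cite[Warning 7.2.2.31]{HTT} and \cite[Example 4.15]{CM}. Morel and Voevodsky gave a Postnikov tower which does not converge, using an infinite product of groups \cite[\S2, Example 1.30]{MV}. These examples do not concern the algebraic $K$-theory sheaf.
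\item Burklund, Hahn, Levy and Schlank showed that hyperdescent fails for the $K$-theory of ring spectra localized at heights at least two \cite[\S3.4]{BHLS}. Theorem~\ref{thm:main1} concerns height one and ordinary fields.
\item The computation of the mod $p$ $K$-theory of fields that we use is due to Kahn \cite{Kahn}. The telescope in Proposition~\ref{prop:sums} is modeled on the one in Bass's study of $T$-nilpotence \cite{Bass}.
\item After hypercompletion and $p$-completion, \'etale cohomology with coefficients in spectra \emph{is} $\bA^1$-invariant, by work of Bachmann and Hoyois \cite{BH}. Theorem~\ref{thm:main2} is a statement about the $\infty$-topos before hypercompletion.
\item The idea of probing the non-hypercomplete site of a profinite group with periodic topological $K$-theory comes from \cite[\S4]{CM}. The sections of $V$ that we construct are \'etale analogues of the Steinberg map studied by Hu and Kriz \cite{HK}.
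\end{enumerate}

\subsection{Overview}

Section~\ref{sec:prelim} recalls hypersheaves, shapes, and the results on $K$-theory that we need. Section~\ref{sec:K} proves Theorem~\ref{thm:main1}: we construct the infinite sums in subsection~\ref{subsec:sums}, and show in subsection~\ref{subsec:proof} that $K$-theory does not contain them. Section~\ref{sec:shape}, which is independent of Section~\ref{sec:K}, proves Theorem~\ref{thm:main2}.

\subsection{Conventions}

\begin{enumerate}
\item We use $\infty$-categories as in \cite{HTT}. A \emph{sheaf} is a sheaf on the small \'etale site in the sense of \cite[\S6.2.2]{HTT}, so only \v{C}ech descent is imposed.
\item All fields have characteristic different from $p$, and $K(1)$ is taken at $p$. We write $M/n$ for the cofiber of multiplication by $n$ on a spectrum or a sheaf of spectra $M$.
\item $K$ is nonconnective algebraic $K$-theory, $K^{\et}$ is its \'etale sheafification, and $K^{\Sel}=L_1K\times_{L_1\mathrm{TC}}\mathrm{TC}$ is Selmer $K$-theory. We abbreviate
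\[
\cK:=L_{K(1)}K/p .
\]
\item A unit $a\in F^\times$ is also regarded as an element of $K_1(F)$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Hypersheaves over a field}

We follow \cite[\S2]{CM}. Let $F$ be a field. The \emph{stalk} of a presheaf $\cF$ is $\colim_L\cF(L)$, where $L$ runs over the finite subextensions of $F^{\sep}/F$. It is unchanged by sheafification. On sheaves of spectra, the stalk functor preserves colimits and tensor products.

\begin{definition}
A sheaf of spectra over $F$ is \emph{acyclic} if its stalk is zero. It is a \emph{hypersheaf} if every map to it from an acyclic sheaf is null.
\end{definition}

Hypercompletion $\cF\mapsto\cF^h$ is the exact localization onto hypersheaves. The acyclic sheaves form a tensor ideal. Therefore, if $\cF$ is a module over a sheaf of rings, then $\cF\to\cF^h$ is a map of modules.

Truncated sheaves are hypersheaves, and so are limits of hypersheaves. Writing $\widehat{\cF}=\lim_n\tau_{\leq n}\cF$ for the Postnikov completion, we obtain natural maps
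\[
\cF\longrightarrow\cF^h\longrightarrow\widehat{\cF}.
\]
The restriction of a hypersheaf to a finite separable extension of $F$ is a hypersheaf.

\subsection{The \'etale shape}

For a scheme $X$ and a space $Y$, let $\Gamma(X;Y)$ be the space of global sections of the constant sheaf $\underline{Y}$. The functor $Y\mapsto\Gamma(X;Y)$ is left exact and accessible, so it defines a pro-space. This is the \emph{\'etale shape} of $X$ \cite[\S7.1.6]{HTT}; for its relation to the Artin--Mazur--Friedlander construction, see \cite{Carchedi,Hoyois}. The shape is contractible if and only if $Y\to\Gamma(X;Y)$ is an equivalence for every $Y$. This is the case when $X$ is the spectrum of a separably closed field.

We use two standard facts. If $A$ is a finite group, then $\Gamma(X;BA)$ is the groupoid of $A$-torsors on $X$. Also, an \'etale sheaf is a Nisnevich sheaf, so it takes elementary distinguished squares to pullback squares.

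\subsection{The $K$-theory of fields}

\begin{theorem}[\cite{CMNN}, {\cite[Theorems 1.1, 1.3, 1.5 and \S7]{CM}}]\label{thm:CM}
Let $F$ be a field.
\begin{enumerate}
\item The presheaves $L_{K(1)}K$ and $K^{\Sel}$ are \'etale sheaves. The map $K^{\et}(F)\to K^{\Sel}(F)$ is an isomorphism on homotopy groups in degrees $\geq -1$.
\item The functor $K^{\et}$ commutes with filtered colimits of commutative rings.
\item If $\vcd_pF<\infty$, then $L_{K(1)}K$ is a hypersheaf over $F$. If $\vcd F<\infty$, then so is $K^{\et}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:samecofiber}
Over any field, $K^{\Sel}/p\simeq\cK$. Moreover, both squares in the diagram
\[
\begin{array}{ccccc}
K^{\et}/p&\longrightarrow&(K^{\et}/p)^h&\longrightarrow&\widehat{K^{\et}/p}\\
\downarrow&&\downarrow&&\downarrow\\
\cK&\longrightarrow&\cK^h&\longrightarrow&\widehat{\cK}
\end{array}
\]
are Cartesian.
\end{corollary}

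\begin{proof}
Since $p$ is invertible, $\mathrm{TC}/p=0$. Hence $K^{\Sel}/p\simeq L_1K/p\simeq\cK$. By Theorem~\ref{thm:CM}(1), the fiber of $K^{\et}/p\to\cK$ is truncated. It is therefore unchanged by hypercompletion and by Postnikov completion, and the three vertical maps have the same fiber.
\end{proof}

Let $k$ be algebraically closed. By Suslin's theorem \cite{Suslin}, $K(k)^\wedge_p\simeq ku^\wedge_p$, with homotopy ring $\bZ_p[\beta]$ and $|\beta|=2$. For a field $E\supset k$, the spectrum $K(E)/p$ is a module over this ring spectrum, and $\cK(E)\simeq (K(E)/p)[\beta^{-1}]$. The next result is essentially Kahn's \cite{Kahn}; see also \cite[Chapter VI, \S4]{Weibel}. We recall the argument.

\begin{proposition}\label{prop:kahn}
Let $E$ be a field containing an algebraically closed field. Multiplication gives an isomorphism of $K^M_*(E)$-modules
\[
(K^M_*(E)/p)[\beta^{\pm1}]\cong\pi_*\cK(E).
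\]
Under it, the map $\pi_j\cK(E)\to\pi_j\widehat{\cK}(E)$ is the inclusion
\[
\bigoplus_{s\equiv j\ (2)}(K^M_s(E)/p)\,\beta^{(j-s)/2}\ \subset\ \prod_{s\equiv j\ (2)}(K^M_s(E)/p)\,\beta^{(j-s)/2}.
\]
\end{proposition}

\begin{proof}
The motivic spectral sequence \cite{FS} has terms $H^s(E,\bZ/p(i))$ and converges to $K_{2i-s}(E;\bZ/p)$. By the norm residue theorem \cite{Voevodsky}, this term is
\[
H^s(E,\mu_p^{\otimes i})\cong K^M_s(E)/p\qquad\text{for }0\leq s\leq i,
\]
and is zero otherwise. The spectral sequence is compatible with products, so $\{a_1,\dots,a_s\}\beta^{i-s}$ is detected by the symbol $\{a_1,\dots,a_s\}$. Thus every class is a permanent cycle. The filtration is finite in each degree, and we get $(K^M_*(E)/p)[\beta]\cong K_*(E;\bZ/p)$. Inverting $\beta$ proves the first claim.

Under \'etale sheafification, the motivic filtration maps to the Postnikov filtration \cite{RO}. Hence, in the conditionally convergent spectral sequence
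\[
H^s(E,\mu_p^{\otimes i})\Longrightarrow\pi_{2i-s}\widehat{\cK}(E),\qquad i\in\bZ,
\]
the element $\{a_1,\dots,a_s\}\beta^{i-s}$ is detected by its Galois symbol. This spectral sequence therefore degenerates too, and so converges strongly \cite{Boardman}. It follows that $\pi_j\widehat{\cK}(E)$ is the completion of $\pi_j\cK(E)$ for the filtration by $s$.
\end{proof}

We call the integer $s$ in this decomposition the \emph{Milnor degree}.

\section{Hyperdescent for the $K$-Theory of Fields}\label{sec:K}

In this section we prove Theorem~\ref{thm:main1}. We first show that certain infinite systems of linear equations can be solved in every hypersheaf of $K$-modules. We then write down one such system with no solution in $K$-theory.

\subsection{Infinite sums in hypersheaves}\label{subsec:sums}

\begin{construction}\label{con:telescope}
Let $F$ be a field and let $a_1,a_2,\dots\in F^\times$. Define a sheaf of $K^{\et}$-modules over $F$ by
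\[
\cT=\colim\left(K^{\et}\xrightarrow{\ a_1\ }\Sigma^{-1}K^{\et}\xrightarrow{\ a_2\ }\Sigma^{-2}K^{\et}\xrightarrow{\ a_3\ }\cdots\right).
\]
\end{construction}

\begin{lemma}\label{lem:acyclic}
The sheaf $\cT/p$ is acyclic.
\end{lemma}

\begin{proof}
Its stalk is the colimit of the spectra $\Sigma^{-n}K(F^{\sep})/p$ along multiplication by the $a_n$. Each $a_n$ is divisible by $p^2$ in $K_1(F^{\sep})$. For any spectrum $M$, the homotopy groups of $M/p$ are killed by $p^2$. Hence all the transition maps are zero on homotopy groups.
\end{proof}

\begin{proposition}\label{prop:sums}
Let $\cM$ be a sheaf of $K^{\et}$-modules over $F$ which is a hypersheaf, and let $a_1,a_2,\dots\in F^\times$. For any elements $b_n\in\pi_{-n}(\cM(F)/p)$, $n\geq0$, the system
\begin{equation}\label{eq:system}
y_n=b_n+a_{n+1}\cdot y_{n+1}\qquad(n\geq0)
\end{equation}
has a unique solution with $y_n\in\pi_{-n}(\cM(F)/p)$.
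\end{proposition}

\begin{proof}
The bar resolution expresses the mapping spectrum $\map_{K^{\et}}(\cT/p,\cM)$ as the totalization of the spectra
\[
\map\big((K^{\et})^{\otimes m}\otimes\cT/p,\ \cM\big),\qquad m\geq 0.
\]
Each source is acyclic by Lemma~\ref{lem:acyclic}, so these spectra vanish. Therefore $\map_{K^{\et}}(\cT,\cM)/p=0$. By Construction~\ref{con:telescope}, this last spectrum is the limit of the tower
\[
\cdots\xrightarrow{\ a_3\ }\Sigma^2\cM(F)/p\xrightarrow{\ a_2\ }\Sigma\cM(F)/p\xrightarrow{\ a_1\ }\cM(F)/p .
\]
The limit is the fiber of the endomorphism $1-\mathrm{shift}$ of $\prod_n\Sigma^n\cM(F)/p$, so this endomorphism is an equivalence. On $\pi_0$ it is the map
\[
(y_n)_n\longmapsto(y_n-a_{n+1}y_{n+1})_n,
\]
up to signs which are absorbed by rescaling the factors. The bijectivity of this map is the assertion.
\end{proof}

\subsection{The failure of hyperdescent}\label{subsec:proof}

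To apply Proposition~\ref{prop:kahn}, we need to know that an infinite symbol survives the adjunction of all algebraic constants. This is true after discarding finitely many terms.

\begin{lemma}\label{lem:tail}
Let $F$ be a field, with $\sqrt{-1}\in F$ if $p=2$. Let $k\subset F^{\sep}$ be the algebraic closure of the prime field, and put $E=Fk$. If $(a_n)_{n\geq1}$ is an infinite symbol over $F$, then $(a_n)_{n>r}$ is an infinite symbol over $E$ for some $r\geq 0$.
\end{lemma}

\begin{proof}
The group $Q=\Gal(E/F)$ is a closed subgroup of the absolute Galois group of the prime field. If $p=2$ and the characteristic is zero, it lies in that of $\bQ(\sqrt{-1})$. In all cases $\cd_pQ\leq2$ \cite[Chapter II, \S\S3--4]{Serre}.

Consider the Hochschild--Serre filtration on $H^*(F,\mu_p^{\otimes *})$ attached to $E/F$. It is multiplicative, its first step is the kernel of restriction to $E$, and its third step is zero because $\cd_pQ\leq 2$. Thus a product of three classes which vanish over $E$ is zero. By the norm residue theorem, the same holds in $K^M_*(F)/p$.

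Suppose that no tail of the sequence is an infinite symbol over $E$. Then there are $0<n_1<n_2<n_3$ such that
\[
\{a_1,\dots,a_{n_1}\},\qquad\{a_{n_1+1},\dots,a_{n_2}\},\qquad\{a_{n_2+1},\dots,a_{n_3}\}
\]
all vanish over $E$. Their product $\{a_1,\dots,a_{n_3}\}$ then vanishes over $F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $k$ and $E$ be as in Lemma~\ref{lem:tail}. After passing to a tail, we have $a_1,a_2,\dots\in F^\times$ such that
\[
s_n:=\{a_1,\dots,a_n\}\neq0\quad\text{in }K^M_n(E)/p
\]
for all $n$. Put $s_0=1$.

Let $v\colon\Sigma^q\bS/p\to\bS/p$ be the Adams map \cite{Adams}, where $q=2p-2$ for $p$ odd and $q=8$ for $p=2$. It is a $K(1)$-equivalence, so it acts invertibly on the sheaf $\cK$. Define $b_n\in\pi_{-n}\cK(F)$ by
\[
b_n=v^{-n/q}(1)\quad\text{if }q\mid n,\qquad b_n=0\quad\text{otherwise.}
\]
These classes come from the prime field. For $q\mid n$, the corresponding class in $\pi_{-n}\cK(k)=\bF_p\beta^{-n/2}$ is nonzero, since $1\neq0$ and $v$ is invertible. So the image of $b_n$ in $\pi_{-n}\cK(E)$ is $u_n\beta^{-n/2}$ for some $u_n\in\bF_p^\times$.

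Suppose that $\cK(F)\to\cK^h(F)$ is an equivalence. Apply Proposition~\ref{prop:sums} to $\cM=(L_{K(1)}K)^h$, for which $\cM/p=\cK^h$. It shows that the system \eqref{eq:system} has a solution $(y_n)$ in $\pi_*\cK(F)$. Restrict this solution to $E$ and substitute repeatedly. For every $N$ we obtain
\[
y_0=\sum_{n\leq N,\ q\mid n}u_n\,s_n\,\beta^{-n/2}\ +\ s_{N+1}\cdot y_{N+1}
\qquad\text{in }(K^M_*(E)/p)[\beta^{\pm1}].
\]
The last term lies in Milnor degrees greater than $N$. Hence, whenever $q\mid N$, the component of $y_0$ in Milnor degree $N$ is $u_Ns_N\beta^{-N/2}\neq0$. So $y_0$ has infinitely many nonzero components, which contradicts Proposition~\ref{prop:kahn}.

Therefore the cofiber of $\cK(F)\to\cK^h(F)$ is nonzero. The map $v$ acts invertibly on it, so its homotopy groups are $q$-periodic. By Corollary~\ref{cor:samecofiber}, it is also the cofiber of $(K^{\et}/p)(F)\to(K^{\et}/p)^h(F)$. Finally, if one of $L_{K(1)}K$, $K^{\et}$ or $K^{\Sel}$ were a hypersheaf, then its reduction modulo $p$ would be one too, and this cofiber would vanish.
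\end{proof}

\begin{remark}
The assumption at $p=2$ is needed. The constant sequence $-1,-1,\dots$ is an infinite symbol over $\mathbb{R}$, and $L_{K(1)}K$ is a hypersheaf over $\mathbb{R}$ by Theorem~\ref{thm:CM}(3).
\end{remark}

\subsection{Consequences}\label{subsec:conseq}

\subsubsection{Valued fields}

Valuations are a convenient source of infinite symbols.

\begin{proposition}\label{prop:valued}
Let $F$ be a field with a valuation whose value group $\Lambda$ has $\Lambda/p\Lambda$ infinite. Then $L_{K(1)}K$ is not a hypersheaf over $F$.
\end{proposition}

\begin{proof}
Extending the valuation to $F(\sqrt{-1})$ enlarges $\Lambda$ by finite index, and so keeps $\Lambda/p\Lambda$ infinite. Since hypersheaves restrict to hypersheaves, we may assume $\sqrt{-1}\in F$.

Call the valuation $w$. For $a\neq0,1$, either one of $w(a)$, $w(1-a)$ is zero or the two are equal. Hence
\[
\{a_1,\dots,a_n\}\longmapsto w(a_1)\wedge\dots\wedge w(a_n)
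\]
defines a homomorphism $K^M_n(F)/p\to\bigwedge^n(\Lambda/p\Lambda)$. A sequence whose values are linearly independent in $\Lambda/p\Lambda$ is thus an infinite symbol, and Theorem~\ref{thm:main1} applies.
\end{proof}

\begin{corollary}\label{cor:iff}
Let $k$ be a field of characteristic different from $p$ with $\vcd_pk<\infty$.
\begin{enumerate}
\item The sheaf $L_{K(1)}K$ is a hypersheaf over the purely transcendental extension $k(t_i\mid i\in I)$ if and only if $I$ is finite.
\item Let $F$ be a henselian valued field with residue field $k$ and value group $\Lambda$. Then $L_{K(1)}K$ is a hypersheaf over $F$ if and only if $\Lambda/p\Lambda$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
The field in (1) has a valuation with value group $\bigoplus_I\bZ$. So both ``only if'' statements follow from Proposition~\ref{prop:valued}. Conversely, the virtual $p$-cohomological dimension is at most $\vcd_pk+|I|$ in case (1), and at most $\vcd_pk+\dim_{\bF_p}\Lambda/p\Lambda$ in case (2). Now apply Theorem~\ref{thm:CM}(3).
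\end{proof}

\subsubsection{Three versions of \'etale $K$-theory}

\'Etale $K$-theory can be defined by sheafification \cite{CM}, by hypersheafification \cite{Jardine}, or through a Postnikov tower, in the spirit of \cite{DF}. These agree for fields of finite cohomological dimension. In general they do not.

\begin{corollary}\label{cor:three}
Let $k$ be algebraically closed and let $F=k(t_1,t_2,\dots)$.
\begin{enumerate}
\item Both maps $\pi_0\cK(F)\to\pi_0\widehat{\cK}(F)$ and $\pi_0\cK^h(F)\to\pi_0\widehat{\cK}(F)$ fail to be surjective, and neither of the maps
\[
(K^{\et}/p)(F)\longrightarrow(K^{\et}/p)^h(F)\longrightarrow\widehat{K^{\et}/p}\,(F)
\]
is an equivalence.
\item The map $\colim_n(K^{\et})^h(k(t_1,\dots,t_n))\to(K^{\et})^h(F)$ is not an equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
The sequence $(t_n)$ is an infinite symbol. So the first displayed map in (1) is not an equivalence, by Theorem~\ref{thm:main1}.

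Using Proposition~\ref{prop:kahn}, define
\[
z=\sum_{n\geq1}\{t_{n+1},\dots,t_{3n}\}\,\beta^{-n}\in\pi_0\widehat{\cK}(F).
\]
Every finite extension of $F$ has the form $L_0(t_{m+1},t_{m+2},\dots)$, with $L_0$ finite over $k(t_1,\dots,t_m)$. The terms of $z$ with $n\geq m$ remain nonzero over it. Thus $z$ survives in every finite extension.

Suppose that $z$ is the image of some $z'\in\pi_0\cK^h(F)$. The image of $z'$ in $\pi_0$ of the stalk is the component of $z$ in Milnor degree zero, which vanishes. So $z'$ dies in a finite extension, and then so does $z$. This contradiction proves the assertions about surjectivity. By Corollary~\ref{cor:samecofiber}, the second displayed map is not an equivalence either.

By Theorem~\ref{thm:CM}(2) and (3), the source of the map in (2) is $K^{\et}(F)$. So (2) follows from (1).
\end{proof}

\begin{remark}\label{rem:gap}
Let $F$ contain an algebraically closed field, and let $L$ range over its finite separable extensions. By Proposition~\ref{prop:kahn}, the map $\cK\to\widehat{\cK}$ is an equivalence of sheaves if and only if each ideal $K^M_{>0}(L)/p$ is nilpotent. This condition is therefore sufficient for $\cK$ to be a hypersheaf. By Theorem~\ref{thm:main1}, it is necessary that no $L$ admit an infinite symbol, which is the corresponding $T$-nilpotence condition. We do not know whether this necessary condition is sufficient.
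\end{remark}

\section{The \'Etale Shape of the Line}\label{sec:shape}

We turn to Theorem~\ref{thm:main2}. To a pair of units we attach a section of the constant sheaf $V=B\bZ/p\wedge B\bZ/p$, which refines their Galois symbol. We show that it extends across the zeros and poles of the units, provided these are disjoint. We then show that over a field it is almost never trivial; in particular it violates the Steinberg relation.

Throughout the section, schemes are defined over an algebraically closed field $k$, and we fix an isomorphism $\mu_p(k)\cong\bZ/p$.

\subsection{Symbols with values in a smash product}

\begin{construction}
Let $f,g$ be units on a scheme $U$. Their Kummer torsors define a point of $\Gamma(U;B\bZ/p\times B\bZ/p)$. We write
\[
\sigma(f,g)\in\pi_0\Gamma(U;V)
\]
for its image under the quotient map $B\bZ/p\times B\bZ/p\to V$.
\end{construction}

We call an element of $\pi_0\Gamma(U;V)$ \emph{trivial} if it is the class of the constant section at the base point. The class $\sigma(f,g)$ is compatible with pullback. It is trivial if $f$ or $g$ is a $p$-th power, because the quotient map is null on each factor.

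\begin{lemma}\label{lem:extend}
Let $C$ be a smooth connected curve over $k$. Let $f,g\in k(C)^\times$ have divisors with disjoint supports, and let $U\subset C$ be the complement of both supports. Then $\sigma(f,g)$ lies in the image of $\pi_0\Gamma(C;V)\to\pi_0\Gamma(U;V)$.
\end{lemma}

\begin{proof}
At each point $x\in C\setminus U$, one of $f,g$ is a unit. So we can choose an \'etale map $W_x\to U\cup\{x\}$, with exactly one point above $x$, such that this unit is a $p$-th power on $W_x$. Put $W=\coprod_xW_x$. Then $U$ and $W$ form an elementary distinguished square over $C$, whence
\[
\Gamma(C;V)\simeq\Gamma(U;V)\times_{\Gamma(U\times_CW;V)}\Gamma(W;V).
\]
The restriction of $\sigma(f,g)$ to each $U\times_CW_x$ is trivial. It can therefore be glued to the trivial section over $W$.
\end{proof}

\subsection{Detection by representation rings}

Let $G$ be a profinite group, and consider the site of finite continuous $G$-sets. When $G$ is the absolute Galois group of a field, this is the \'etale site of that field.

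\begin{construction}
For a space $Y$, define a presheaf $P_Y$ by
\[
P_Y(S)=\colim_N\Map\big(S_{h(G/N)},\,Y\big).
\]
Here $N$ runs over the open normal subgroups of $G$ acting trivially on $S$, and the subscript denotes homotopy orbits. Constant maps give a map from the constant presheaf $Y$ to $P_Y$, naturally in $Y$.
\end{construction}

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item If $A$ is a finite group, then $BA\to P_{BA}$ identifies $P_{BA}$ with the constant sheaf $\underline{BA}$.
\item If $Y=\Omega^\infty(\KU/p^2)$, then $P_Y$ is a sheaf.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), $P_{BA}(S)$ is the groupoid of $A$-torsors over $S$ in finite continuous $G$-sets, and $BA\to P_{BA}$ classifies the trivial torsor.

For (2), it suffices to show that the presheaf of spectra
\[
\mathcal{R}(S)=\colim_N\KU^{S_{h(G/N)}}/p^2
\]
is a sheaf, since $P_Y=\Omega^\infty\mathcal{R}$. It takes finite disjoint unions to products. Every surjection onto $S$ is refined by a torsor of the form $S\times G/N\to S$, and torsors are stable under pullback. So, as in \cite[\S4.1]{CM}, we need only check that
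\[
\mathcal{R}(S)\to\mathcal{R}(S')^{hH}
\]
is an equivalence when $S'\to S$ is a torsor under a finite group $H$.

For each sufficiently small $N$ we have $(S'_{h(G/N)})_{hH}\simeq S_{h(G/N)}$. Hence the corresponding map is an equivalence before passing to the colimit over $N$. It remains to see that $M\mapsto(M/p^2)^{hH}$ preserves filtered colimits of $\KU$-modules with $H$-action.

The Tate spectrum $\KU^{tH}$ is rational \cite{GM}, and $M^{tH}$ is a module over it. Hence $(M/p^2)^{tH}=0$. The norm map then identifies $(M/p^2)^{hH}$ with $(M/p^2)_{hH}$, which preserves colimits.
\end{proof}

\begin{proposition}\label{prop:detect}
Let $L\supset k$ be a field and let $f,g\in L^\times$. Then $\sigma(f,g)\in\pi_0\Gamma(\Spec L;V)$ is trivial if and only if $f$ or $g$ is a $p$-th power in $L$.
\end{proposition}

\begin{proof}
Suppose that neither is a $p$-th power. This remains true over the fixed field of a Sylow pro-$p$ subgroup of $\Gal(L^{\sep}/L)$. We may therefore assume that $G=\Gal(L^{\sep}/L)$ is a pro-$p$ group. Fix a faithful character $\lambda\colon\bZ/p\to\bC^\times$. Composing it with the Kummer characters of $f$ and $g$ gives two nontrivial characters $\chi,\psi\colon G\to\bC^\times$.

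Let $Y=\Omega^\infty(\KU/p^2)$. For a finite $p$-group $H$, Atiyah's theorem \cite{Atiyah} gives $\KU^1(BH)=0$ and $\KU^0(BH)/p^2\cong R(H)/p^2$, where $R(H)$ is the complex representation ring. Hence
\[
\pi_0P_Y(*)\cong\colim_NR(G/N)/p^2 .
\]
This is the free $\bZ/p^2$-module on the irreducible continuous complex representations of $G$.

The external product $(\lambda-1)\boxtimes(\lambda-1)$ is a reduced $K$-theory class on $V$, so it defines a pointed map $V\to Y$. Put $A=\bZ/p\times\bZ/p$. By Lemma~\ref{lem:P} we obtain maps of sheaves
\[
P_{BA}\simeq\underline{BA}\longrightarrow\underline{V}\longrightarrow\underline{Y}\longrightarrow P_Y .
\]
Their composite is the map $P_{BA}\to P_Y$ induced by $BA\to V\to Y$, because the two agree on the constant presheaf $BA$. Consequently the image of $\sigma(f,g)$ in $\pi_0P_Y(*)$ is
\[
(\chi-1)(\psi-1)=\chi\psi-\chi-\psi+1 .
\]
Since $\chi$ and $\psi$ are nontrivial, the trivial representation occurs here with coefficient $1$ or $2$. Neither is divisible by $p^2$, so the image is nonzero. The trivial class maps to zero, so $\sigma(f,g)$ is not trivial.
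\end{proof}

\subsection{Homotopy invariance and base change}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $x$ be the coordinate on $\bA^1$.

(1) For $c\in k^\times$, the functions $x$ and $x-c$ have disjoint divisors on $\bA^1_k$. By Lemma~\ref{lem:extend}, we can choose $\sigma_c\in\pi_0\Gamma(\bA^1_k;V)$ extending $\sigma(x,x-c)$.

Let $c\neq c'$ be in $k^\times$, and put $L=k(x)(\sqrt[p]{x-c'})$. This extension is unramified at $0$ and at $c$, so neither $x$ nor $x-c$ is a $p$-th power in $L$. By Proposition~\ref{prop:detect}, the pullback of $\sigma_c$ to $\Spec L$ is nontrivial, while that of $\sigma_{c'}$ is trivial. Thus the classes $\sigma_c$ are pairwise distinct. Since $V$ is connected, the map $V\to\Gamma(\bA^1_k;V)$ is not an equivalence, and the shape is not contractible.

(2) Choose $c\in k'\setminus k$, and put
\[
f=\frac{x-c}{x},\qquad g=\frac{x-c-1}{x-1}.
\]
These have disjoint divisors on $\bP^1_{k'}$. By Lemma~\ref{lem:extend}, applied over $k'$, the class $\sigma(f,g)$ extends to a class $\sigma\in\pi_0\Gamma(\bP^1_{k'};V)$.

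Let $L$ be the compositum of $k'$ and $k(x)^{\sep}$ in a separable closure of $k'(x)$. It is a union of function fields of covers of $\bP^1$ defined over $k$. Such covers are branched only at $k$-points, so $L/k'(x)$ is unramified at $c$ and at $c+1$. Hence neither $f$ nor $g$ is a $p$-th power in $L$. By Proposition~\ref{prop:detect}, the pullback of $\sigma$ to $\Spec L$ is nontrivial.

On the other hand, the composite $\Spec L\to\bP^1_{k'}\to\bP^1_k$ factors through $\Spec k(x)^{\sep}$, and $\Gamma(\Spec k(x)^{\sep};V)\simeq V$ is connected. So every class coming from $\bP^1_k$ becomes trivial over $L$. Therefore $\sigma$ does not come from $\bP^1_k$.
\end{proof}

\end{document}
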